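\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A short proof of the unique resonant normal form\\ for area preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gelfreich and Gelfreikh proved that an area-preserving map has a unique formal
normal form near a generic resonant elliptic fixed point. We give a short
self-contained proof which treats all orders $n\ge3$ together. The
interpolating Hamiltonian is written in terms of three invariants of the
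rotation, and its leading part is used as one of the variables. The homological
operator is then given by two explicit formulae, and the removable terms are
read off from a recursion with non-negative coefficients. The same proof
applies to families of maps.
\end{abstract}

\section{Introduction}

Near an elliptic fixed point an area-preserving map is formally conjugate to a
rotation composed with the time-one map of a symmetric Hamiltonian flow
\cite{Birkhoff,Takens,AKN}. At a resonance this Hamiltonian depends on the
choice of coordinates, so it has to be simplified further before its
coefficients can serve as invariants. For generic maps this was done by
Gelfreich and Gelfreikh \cite{GG2009}. The purpose of this paper is to give a
simpler proof of their theorem. We begin by recalling its setting.

\medskip

Let $F_0$ be an area-preserving map of the plane with an elliptic fixed point
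at the origin. In suitable linear canonical coordinates $DF_0(0)$ is the
rotation $R_\alpha$ by an angle $\alpha\notin\pi\mathbb Z$. We assume that
$R_\alpha$ has finite order $n$. This number is the {\em order of the
resonance}, and $n\ge3$. We use symplectic polar coordinates:
\[
x=\sqrt{2I}\cos\varphi\,,\qquad y=\sqrt{2I}\sin\varphi\,.
\]
By the classical theory (Lemma~\ref{Le:interp} below), a formal canonical
change of variables brings $F_0$ to the form $R_\alpha\circ\Phi^1_H$, where
$\Phi^1_H$ is the time-one map of a formal Hamiltonian with
$H\circ R_\alpha=H$. Omitting all other resonant terms, we write
\begin{equation}\label{Eq:ab}
H=aI^2+bI^{n/2}\cos(n\varphi+\theta)+\dots,\qquad b\ge0\,.
\end{equation}
If $n=3$, then $I^2$ is of higher order than $I^{3/2}$; in this case we count
it among the omitted terms and put $a=0$. We will see in
Section~\ref{Se:weights} that $a$ and $b$ depend on the map only.

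\begin{definition}
The fixed point is {\em non-degenerate} if $n\ge4$ and $ab\ne0$, or if $n=3$
and $b\ne0$.
\end{definition}

The following is the main theorem of \cite{GG2009}.

\begin{theorem}\label{Thm:main}
Let $F_0$ be a $C^\infty$ or analytic area-preserving map with a non-degenerate
resonant elliptic fixed point of order $n$. Then a formal canonical change of
variables conjugates $F_0$ with $R_\alpha\circ\Phi^1_H$, where
\begin{itemize}
\item for $n\ge4$
\begin{equation}\label{Eq:nf4}
H=I^2\sum_{k\ge0}a_kI^k+I^{n/2}\cos n\varphi\,\sum_{k\ge0}b_kI^{2k}\,;
\end{equation}
\item for $n=3$
\begin{equation}\label{Eq:nf3}
H=I^3\sum_{\substack{k\ge0\\ k\not\equiv2\ (\mathrm{mod}\ 3)}}a_kI^k
+I^{3/2}\cos3\varphi\sum_{\substack{k\ge0\\ k\not\equiv2\ (\mathrm{mod}\ 3)}}b_kI^k\,.
\end{equation}
\end{itemize}
One can arrange that $b_0>0$, and then all the coefficients $a_k$, $b_k$ are
uniquely determined by $F_0$.
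\end{theorem}

Here $|b_0|=b$, and $a_0=a$ if $n\ge4$. So non-degeneracy is exactly the
hypothesis of \cite{GG2009}.

The proof in \cite{GG2009} has separate parts for $n\ge5$, $n=4$ and $n=3$. In
each of them the homological operator is represented by matrices in the basis
$z^k\bar z^l$, and dimensions, ranks and complements are found according to the
residue class of the order. For $n=4$ this involves tridiagonal determinants.
Normal forms for more degenerate points were obtained later in
\cite{GG2013,G2018}. We know of no shorter proof of Theorem~\ref{Thm:main} in
the literature.

We replace these computations by a single statement,
Proposition~\ref{Pro:key}, which needs no matrices and no dimension counts. The
homological operator commutes with multiplication by the leading part $h$ of
the Hamiltonian. An antiderivative and a division with remainder remove all
terms except $I^k$ and $I^{k+n/2}\cos n\varphi$. The relations which remain
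among these terms come from a single relation by repeated multiplication
by~$h$. This multiplication has non-negative coefficients, so nothing can
cancel, and each relation removes one more term. This accounts for the gaps in
(\ref{Eq:nf4}) and (\ref{Eq:nf3}).

Several ingredients are borrowed. Normalisation relative to a graded leading
part is standard \cite{BS,KOW}, and so is the use of polynomial invariants as
coordinates \cite{CB}. Our weights give the same filtration as the grading
functions of \cite{GG2009}, and the idea of correcting a generator by a function
of the Hamiltonian in the uniqueness proof also comes from there. Viewing the
cokernel of $\{h,\cdot\}$ as a module over functions of $h$ is familiar from the
theory of the Brieskorn module and of volume-preserving normal forms
\cite{Francoise}. Steps~1 and~2 of Proposition~\ref{Pro:key} follow the
classical reduction of hyperelliptic integrals; Martynchuk and V\~u Ng\d{o}c
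\cite{MV} use the same two steps for $h=\xi^2\pm x^k$. What we add is the
application of this reduction to the resonant invariants, and the positivity
argument of Step~3. No result of these papers is used in the proofs.

\subsection*{Normal forms for families}

The corresponding theorem of \cite{GG2009} for families needs no further
computation.

\begin{theorem}\label{Thm:fam}
Let $F_\varepsilon$ be a $C^\infty$ or analytic family of area-preserving maps,
with $F_0$ as in Theorem~\ref{Thm:main}. Then a canonical change of variables,
formal in $(x,y,\varepsilon)$, conjugates $F_\varepsilon$ with
$R_\alpha\circ\Phi^1_{H_\varepsilon}$, where
\[
H_\varepsilon=I\sum_{k,m\ge0}a_{km}I^k\varepsilon^m
+I^{n/2}\cos n\varphi\sum_{k,m\ge0}b_{km}I^k\varepsilon^m\,,
\qquad a_{00}=0,\quad b_{00}>0\,,
\]
and
\begin{itemize}
\item for $n\ge4$, $b_{km}=0$ if $k$ is odd;
\item for $n=3$, $a_{km}=0$ if $k\equiv1$ and $b_{km}=0$ if $k\equiv2\pmod3$.
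\end{itemize}
The coefficients are uniquely determined by the family, and $H_0$ is the
Hamiltonian of Theorem~\ref{Thm:main}.
\end{theorem}

\subsection*{Structure of the paper}

Section~\ref{Se:interp} contains the classical passage from maps to symmetric
Hamiltonians, with proofs. In Section~\ref{Se:weights} we introduce the
invariants and their weights. The central computation is in
Section~\ref{Se:homol}. Theorems~\ref{Thm:main} and~\ref{Thm:fam} are deduced
from it in Sections~\ref{Se:proof} and~\ref{Se:fam}.

\section{Lie series and formal interpolation\label{Se:interp}}

We identify maps with their Taylor series, and write $O_m$ for a series with no
terms of degree below $m$. A {\em canonical map\/} is a pair of real formal
series without constant terms whose Jacobian determinant equals $1$. Let
\[
\{f,g\}=f_xg_y-f_yg_x=f_Ig_\varphi-f_\varphi g_I\,,\qquad X_g=(g_y,-g_x)\,.
\]
For $\chi=O_3$ the time-one map of $X_\chi$ is given by the Lie series
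\begin{equation}\label{Eq:Lie}
f\circ\Phi^1_\chi=f+\{f,\chi\}+\tfrac1{2!}\{\{f,\chi\},\chi\}+\dots
\end{equation}
As for any Hamiltonian flow, $\Phi^1_\chi$ is canonical, its $k$th iterate is
$\Phi^1_{k\chi}$, and $\Psi^{-1}\circ\Phi^1_\chi\circ\Psi=\Phi^1_{\chi\circ\Psi}$
for every canonical $\Psi$. It follows from (\ref{Eq:Lie}) that
\begin{equation}\label{Eq:add}
\Phi^1_{\chi+g}=\Phi^1_\chi+X_g+O_{m+1}\qquad\text{if } g=O_{m+1},\ m\ge2\,.
\end{equation}

\begin{lemma}\label{Le:interp}
Let $F$ be a canonical map whose linear part $R$ is a rotation of finite order.
Then $F$ is canonically conjugate to $R\circ\Phi^1_H$ for some $H=O_3$ with
$H\circ R=H$. If $R=\mathrm{id}$, then $F=\Phi^1_H$ for exactly one $H=O_3$.
\end{lemma}

\begin{proof}
Suppose that $R^{-1}\circ F=\Phi^1_H+Y+O_{m+1}$, where $H\circ R=H$ and $Y$ is
homogeneous of degree $m$. This holds for $m=2$ with $H=0$. Comparing the terms
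of degree $m-1$ in the Jacobian determinants, we get $\operatorname{div}Y=0$.
Hence $Y=X_g$ with $g$ homogeneous of degree $m+1$. Since $R$ has finite order,
we can write $g=g_0+\chi\circ R-\chi$, where $g_0$ and $\chi$ are homogeneous of
degree $m+1$ and $g_0\circ R=g_0$. Then
$\tilde F=\Phi^1_{-\chi}\circ F\circ\Phi^1_\chi$ satisfies
\[
R^{-1}\circ\tilde F=\Phi^1_{-\chi\circ R}\circ(R^{-1}\circ F)\circ\Phi^1_\chi
=\Phi^1_H+X_{g_0}+O_{m+1}=\Phi^1_{H+g_0}+O_{m+1}\,.
\]
This is our assumption with $m+1$ in place of $m$. The Hamiltonians and the
composed substitutions stabilise in every degree, which proves the first claim.
If $R=\mathrm{id}$, we take $\chi=0$ at every step, and $H$ is unique by
(\ref{Eq:add}).
\end{proof}

From now on a series $f$ is called {\em resonant\/} if $f\circ R_\alpha=f$. If
$\Psi$ is a rotation, or $\Psi=\Phi^1_\chi$ with $\chi$ resonant, then $\Psi$
commutes with $R_\alpha$. So conjugating $R_\alpha\circ\Phi^1_H$ by $\Psi$
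replaces $H$ with $H\circ\Psi$. The next lemma shows that no other
substitutions have to be considered.

\begin{lemma}\label{Le:conj}
Let $H,H'=O_3$ be resonant. If $R_\alpha\circ\Phi^1_H$ and
$R_\alpha\circ\Phi^1_{H'}$ are canonically conjugate, then
$H'=H\circ R_\beta\circ\Phi^1_\chi$ for some angle $\beta$ and some resonant
$\chi=O_3$.
\end{lemma}

\begin{proof}
Let $\Psi^{-1}\circ R_\alpha\circ\Phi^1_H\circ\Psi=R_\alpha\circ\Phi^1_{H'}$.
The $n$th iterate of this identity is $\Phi^1_{nH\circ\Psi}=\Phi^1_{nH'}$, so
$H\circ\Psi=H'$ by Lemma~\ref{Le:interp}. The identity now reduces to
$\Psi^{-1}\circ R_\alpha\circ\Psi=R_\alpha$. The linear part of $\Psi$ has
determinant $1$ and commutes with $R_\alpha\ne\pm\mathrm{id}$, so it is a
rotation $R_\beta$. By Lemma~\ref{Le:interp}, $\Psi=R_\beta\circ\Phi^1_\chi$
with a unique $\chi=O_3$. As $\Phi^1_\chi$ commutes with $R_\alpha$, uniqueness
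gives $\chi\circ R_\alpha=\chi$.
\end{proof}

\section{Resonant terms and their weights\label{Se:weights}}

Let $z=x+iy$. The resonant monomials in $z,\bar z$ are the products of
$z\bar z$, $z^n$ and $\bar z^n$. So the real resonant polynomials are generated
by
\[
I\,,\qquad u=I^{n/2}\cos n\varphi\,,\qquad v=I^{n/2}\sin n\varphi\,.
\]
These generators satisfy
\begin{equation}\label{Eq:rel}
v^2=I^n-u^2,\qquad
\{u,I\}=nv,\qquad \{I,v\}=nu,\qquad \{u,v\}=\tfrac{n^2}2I^{n-1}.
\end{equation}
Hence the space of resonant polynomials is
\[
\cP=\R[I,u]\oplus v\,\R[I,u]\,.
\]
The sum is direct because the first summand is even in $\varphi$ and the second
is odd. Since $I$ and $u$ are functionally independent, every resonant series
has a unique expansion in $I^ku^j$ and $vI^ku^j$. From now on the words
``monomial'' and ``term'' refer to this expansion.

We give $I$ the {\em weight\/} $2$, and $u$ and $v$ the weight
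\[
d=\min\{n,4\}\,.
\]
Homogeneity will refer to weights. The {\em leading part\/} of a non-zero series
is the sum of its terms of lowest weight. Let $\cF_p$ be the space of resonant
series with no terms of weight below $p$. The degree of a monomial in $(x,y)$ is
at least its weight, and $\cF_3$ is the space of all resonant series which are
$O_3$.

\begin{lemma}\label{Le:filt}
$\cF_p\,\cF_q\subset\cF_{p+q}$ and $\{\cF_p,\cF_q\}\subset\cF_{p+q-2}$.
\end{lemma}

\begin{proof}
Since $n\ge d$, the first relation in (\ref{Eq:rel}) gives $v^2\in\cF_{2d}$,
which proves the first inclusion. The other three relations give the second
inclusion for the generators, and the Leibniz rule extends it to all monomials.
\end{proof}

Rotations fix $I$ and act linearly on $(u,v)$, so they preserve every $\cF_p$.
For $\chi\in\cF_3$ the operator $\{\cdot,\chi\}$ maps $\cF_p$ into $\cF_{p+1}$.
Therefore the Lie series (\ref{Eq:Lie}) shows that
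\begin{equation}\label{Eq:lead}
f\circ\Phi^1_\chi-f\ \text{ and }\ \{f,\chi\}\ \text{ have the same leading part,
or both vanish.}
\end{equation}
In particular, $\Phi^1_\chi$ does not change the leading part of $f$.

A Hamiltonian $H\in\cF_3$ belongs to $\cF_d$, and its part of weight $d$
consists of the terms displayed in (\ref{Eq:ab}). By Lemma~\ref{Le:conj}, this
part is determined by $F_0$ up to a rotation. So $a$ and $b$ are invariants of
the map. In the non-degenerate case a rotation brings the leading part of $H$ to
the form
\begin{equation}\label{Eq:h}
h=aI^2+bu\,,\qquad b>0\,,
\end{equation}
where $a\ne0$ if $n\ge4$, and $a=0$ if $n=3$.

\section{Homological operator\label{Se:homol}}

We define a linear operator $D:\cP\to\cP$ as follows. If $f$ is homogeneous of
weight $p$, then $Df$ is the part of weight $p+d-2$ in $\frac1n\{h,f\}$. By
Lemma~\ref{Le:filt} there are no terms of lower weight.

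From (\ref{Eq:rel}) we get $\frac1n\{h,I\}=bv$ and
$\frac1n\{h,v\}=2auI+\frac n2bI^{n-1}$. Using $v^2=I^n-u^2$ and
$bu^2=hu-auI^2$, we find
\begin{align*}
\tfrac1n\{h,vI^k\}&=kbI^{k-1}v^2+2a\,uI^{k+1}+\tfrac n2b\,I^{k+n-1}\\
&=(k+2)a\,uI^{k+1}+\left(k+\tfrac n2\right)b\,I^{k+n-1}-k\,huI^{k-1}.
\end{align*}
All terms of the last expression have weight $2k+2d-2$, except that
$I^{k+n-1}$ has a higher weight if $n\ge5$. So we put
\[
c=b\quad\text{if } n\le4\,,\qquad c=0\quad\text{if } n\ge5\,.
\]
Since $\{h,h\}=0$, we obtain for all $j,k\ge0$
\begin{align}
D(h^jI^k)&=kb\,h^jvI^{k-1},\label{Eq:D1}\\
D(h^jvI^k)&=h^j\Bigl((k+2)a\,uI^{k+1}+\left(k+\tfrac n2\right)c\,I^{k+n-1}
-k\,huI^{k-1}\Bigr).\label{Eq:D2}
\end{align}

Next we list the monomials $I^k$, $uI^k$ with weight at least $3$ which are
absent from the normal forms (\ref{Eq:nf4}) and (\ref{Eq:nf3}):
\begin{equation}\label{Eq:ej}
e_0,e_1,e_2,e_3,\dots=
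\begin{cases}
uI,\ uI^3,\ uI^5,\ uI^7,\dots&\text{if } n\ge4,\\
I^2,\ uI^2,\ I^5,\ uI^5,\dots&\text{if } n=3.
\end{cases}
\end{equation}
In both cases $e_j$ has weight $(j+2)d-2$. Let $\cN$ be the span of all the
other monomials $I^k$, $uI^k$ with $k\ge0$. A series $H\in\cF_3$ has the form
required by Theorem~\ref{Thm:main} precisely when all its homogeneous parts lie
in~$\cN$.

\begin{proposition}\label{Pro:key}
$\ker D=\R[h]$ and $\cP=\cN\oplus D\cP$.
\end{proposition}

\begin{proof}
The rotation $R_{\pi/n}$ changes the signs of $u$ and $v$, and preserves the
bracket, the weights and $\cN$. So we may replace $h$ with
$-h\circ R_{\pi/n}=-aI^2+bu$ if necessary, and assume that $a\ge0$.

Since $b\ne0$, we have $\R[I,u]=\R[I,h]$. Thus $\cP$ has a basis made of four
families:
\[
h^j,\qquad h^jI^k\ \ (k\ge1),\qquad h^jvI^k\ \ (k\ge1),\qquad h^jv,
\]
where $j\ge0$. The first family lies in $\ker D$. It suffices to show that the
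images of the other three, together with the monomials of $\cN$, form a basis of
$\cP$. We take the families in turn.

\smallskip
{\em Step 1.} By (\ref{Eq:D1}), the second family is mapped onto a basis of
$v\,\R[I,u]$. By (\ref{Eq:D2}), the last two families are mapped into $\R[I,u]$,
which also contains $\cN$. So the rest of the proof takes place in $\R[I,u]$.

\smallskip
{\em Step 2.} For $k\ge1$, the highest term of (\ref{Eq:D2}) as a polynomial in
$u$ is
\[
-k\,b^{j+1}I^{k-1}u^{j+2}.
\]
Every monomial divisible by $u^2$ occurs in this way exactly once. By division
with remainder, the images of the third family are linearly independent, and the
monomials $I^k$, $uI^k$ form a basis of $\R[I,u]/W$, where $W$ is the span of
these images. Note that $W$ is spanned by homogeneous polynomials and that
$hW\subset W$.

\smallskip
{\em Step 3.} The images of the last family are $h^jDv$, and we compute them in
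$\R[I,u]/W$. By (\ref{Eq:h}) and (\ref{Eq:D2}),
\begin{align}
Dv&=2a\,uI+\tfrac n2\,c\,I^{n-1},\label{Eq:r0}\\
h\cdot I^k&=a\,I^{k+2}+b\,uI^k,\label{Eq:r1}\\
h\cdot uI^{k-1}&\equiv\tfrac{k+2}k\,a\,uI^{k+1}+\tfrac{2k+n}{2k}\,c\,I^{k+n-1}
\pmod W,\qquad k\ge1.\label{Eq:r2}
\end{align}
{\em All coefficients on the right are non-negative.} Moreover, $e_0$ occurs in
$Dv$, and $e_{j+1}$ occurs in $h\cdot e_j$, with a positive coefficient. For
$n\ge4$ this follows from (\ref{Eq:r0}) and (\ref{Eq:r2}), because $a>0$. For
$n=3$ it follows from (\ref{Eq:r0}) and from (\ref{Eq:r1}) and (\ref{Eq:r2})
used alternately, because $c=b>0$.

By induction, $h^jDv$ is congruent modulo $W$ to a non-negative combination of
monomials $I^k$, $uI^k$ in which $e_j$ has a positive coefficient. All these
monomials have weight $(j+2)d-2$, so those other than $e_j$ belong to $\cN$.
Consequently, replacing each $e_j$ with $h^jDv$ turns the basis of Step~2 into
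another basis of $\R[I,u]/W$. This is what remained to be shown.
\end{proof}

\section{Existence and uniqueness of the normal form\label{Se:proof}}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $H$ be a resonant series with leading part $h$, and let $\chi\in\cF_p$,
$p\ge3$, have the part $\chi_p$ of weight $p$. Lemma~\ref{Le:filt} gives
\begin{equation}\label{Eq:hom}
\{H,\chi\}\in nD\chi_p+\cF_{p+d-1}\,.
\end{equation}

{\em Existence.} By Lemma~\ref{Le:interp} and a rotation, we may assume that
$F_0=R_\alpha\circ\Phi^1_H$, where $H$ has the leading part $h\in\cN$ given by
(\ref{Eq:h}). The decomposition in Proposition~\ref{Pro:key} holds in each
weight separately. For $p=3,4,\dots$ in turn, write the part of $H$ of weight
$p+d-2$ as $N-nD\chi_p$, with $N\in\cN$ and $\chi_p$ homogeneous of weight $p$,
and replace $H$ with $H\circ\Phi^1_{\chi_p}$. By (\ref{Eq:lead}) and
(\ref{Eq:hom}), this turns that part into $N$ and leaves the lower weights
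unchanged. Since $\chi_p=O_p$, the composition of these substitutions stabilises
in every degree. In the limit all homogeneous parts of $H$ lie in $\cN$, and
$b_0=b>0$.

\smallskip
{\em Uniqueness.} Let $H$ and $H'$ be two normal forms of $F_0$, both with
$b_0>0$. By Lemma~\ref{Le:conj}, $H'=H\circ R_\beta\circ\Phi^1_\chi$ with
$\chi\in\cF_3$. Comparing the leading parts, we see that
$\cos n(\varphi+\beta)$ is a positive multiple of $\cos n\varphi$. Hence
$R_\beta$ fixes $I$, $u$ and $v$, and $H'=H\circ\Phi^1_\chi$.

Suppose that $H'\ne H$. By (\ref{Eq:lead}), the bracket $\{H,\chi\}$ is non-zero
and its leading part lies in $\cN$. As long as the leading part of $\chi$ is a
polynomial $Q(h)$, subtract $Q(H)$ from $\chi$. This raises the lowest weight in
$\chi$ and does not change $\{H,\chi\}$. The process stops, because by
Lemma~\ref{Le:filt} a fixed non-zero bracket bounds that weight. At the end the
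leading part $\chi_p$ of $\chi$ is not in $\R[h]=\ker D$. By (\ref{Eq:hom}), the
leading part of $\{H,\chi\}$ is then $nD\chi_p\ne0$. This contradicts
$\cN\cap D\cP=\{0\}$. Therefore $H'=H$.
\end{proof}

\begin{remark}
For $n=4$ we have $c>0$, so Step~3 also works with the sequence
$I^3,uI^3,I^7,uI^7,\dots$ in place of\/ {\rm(\ref{Eq:ej})}, and then $a$ may
vanish. This gives the alternative normal form of\/
{\rm\cite[Theorem~2]{GG2013}}. For the form\/ {\rm(\ref{Eq:nf4})} the assumption
$a\ne0$ cannot be dropped. Indeed, if $n=4$ and $a=0$, then the image of $D$ in
weight $6$ is spanned by $vI$ and $I^3$, so the term $uI$ cannot be removed.
\end{remark}

\section{Normal forms for families\label{Se:fam}}

\begin{proof}[Proof of Theorem~\ref{Thm:fam}]
We work with series in $(x,y,\varepsilon)$ and give $\varepsilon$ both degree
$3$ and weight $3$. Derivatives, brackets and compositions act on $(x,y)$ only.
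Hamiltonians are taken modulo series in $\varepsilon$ alone, which generate the
zero vector field. With these conventions $F_\varepsilon=R_\alpha+O_2$, and
Sections~\ref{Se:interp} and~\ref{Se:weights} hold with the same proofs and with
$\cP[\varepsilon]$ in place of $\cP$.

Every term of a resonant Hamiltonian which contains $\varepsilon$ has weight at
least $5>d$. So after a rotation the leading part is still $h$, and $D$ acts
linearly over $\R[\varepsilon]$. Applying Proposition~\ref{Pro:key} to each
power of $\varepsilon$, we get
\[
\ker D=\R[h,\varepsilon]\,,\qquad
\cP[\varepsilon]=\cN[\varepsilon]\oplus D\cP[\varepsilon]\,.
\]
The proof in Section~\ref{Se:proof} now applies, with $Q(H,\varepsilon)$ in
place of $Q(H)$. It yields a unique $H_\varepsilon\in\cF_3$ with $b_{00}>0$
which vanishes at $x=y=0$ and has all its homogeneous parts in
$\cN[\varepsilon]$. This is the form stated in the theorem. Setting
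$\varepsilon=0$ gives a normal form of $F_0$, which by uniqueness is the one of
Theorem~\ref{Thm:main}.
\end{proof}

\end{document}
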